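\documentclass[pra,aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\br}{\mathbf r}
\newcommand{\bb}{\mathbf b}
\newcommand{\hv}{\hat{\mathbf v}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Larkin-Ovchinnikov stripes and pair crystals as high-field ground states of spin-orbit coupled lattice fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermions with Rashba spin-orbit coupling in an in-plane Zeeman field $h$ can pair in one plane wave (the Fulde-Ferrell phase) or in a nodeless superposition of two (a generalized Larkin-Ovchinnikov phase). The second phase is known from numerical solutions and stability analyses. In this paper we prove that it is the global minimum of the zero-temperature Bogoliubov-de Gennes energy of the attractive Hubbard model, in the regime of weak attraction, nearly circular Fermi pockets and high field. Every ground state is close in mean square to a sum of plane waves, one for each direction in which the field shifts a pocket. We obtain the amplitudes and the energy in closed form, with a power-law error bound. For two directions carrying densities of states $N_+\ge N_-$, the amplitudes are $\Delta_\pm=\Delta_0(\Delta_0/2h)^{N_\mp/N_\pm}$, where $\Delta_0$ is the zero-field gap. Both exceed the error when $N_-/N_+>2/3$. Near half filling the Larkin-Ovchinnikov phase therefore survives at arbitrarily strong spin-orbit coupling. Turning the field away from a lattice axis can produce a four-wave pair crystal.
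\end{abstract}
\maketitle

\section{Introduction}

A Zeeman field can make Cooper pairs condense at finite momentum. The order parameter may then be a single plane wave, as proposed by Fulde and Ferrell (FF) \cite{FF}, or have a modulated amplitude, as proposed by Larkin and Ovchinnikov (LO) \cite{LO}. Rashba spin-orbit (SO) coupling sets the two possibilities against each other. An in-plane field shifts the two helical Fermi surfaces in opposite directions, and each surface prefers its own pair momentum \cite{BG,DF,AK}.

Xu, Qu, Gong and Zhang studied this competition for cold atoms by solving the Bogoliubov-de Gennes (BdG) equation on a $16\times32$ lattice \cite{Xu}. Near half filling they found a generalized LO phase with two unequal waves and no nodes, which they attributed to pairing in both helicity bands. Its region shrank as the SO coupling grew. Pairing with two momenta on a lattice was also considered in Ref.~\cite{Loder}. In the continuum the same state is called the stripe phase. It has been located by linear stability analysis \cite{DF,AK} and by Ginzburg-Landau theory \cite{ABG,Aoyama}. Most recently, Mukasa and Masaki solved the quasiclassical equations numerically for one-dimensional modulations, and found that two waves nearly exhaust the high-field solution \cite{MM}.

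These calculations compare selected solutions, so they cannot exclude a lower state of another shape. The rigorous results we know concern the persistence of translation symmetry without a field \cite{BLS,DGHL}, or translation-invariant states with spin imbalance \cite{FHS,LR}.

In this paper, we determine the high-field ground state of the model of Ref.~\cite{Xu} among \emph{all} pairing fields on large lattices. We prove a lower bound on the energy, match it with a trial state, and show that the two bounds force every minimizer into a multi-wave form with explicit amplitudes. This establishes the generalized LO phase and also yields a pair crystal modulated in two directions. The result is asymptotic: it needs weak attraction and nearly circular pockets, and does not cover the intermediate couplings simulated in Ref.~\cite{Xu}.

\section{Theoretical model}

We take spin-$1/2$ fermions on a periodic $L\times L$ square lattice, with on-site interaction $U=-g<0$ and one-body Hamiltonian $K+Z$, where
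\begin{align}
K(\bk)&=-2t(\cos k_x+\cos k_y)-\mu\notag\\
&\quad+2\alpha(\sigma_x\sin k_y-\sigma_y\sin k_x),\\
Z&=h(\sigma_x\cos\varphi+\sigma_y\sin\varphi).
\end{align}
The field in Ref.~\cite{Xu} has $\varphi=0$. As in most of that work, the interaction is decoupled in the pairing channel only. In a basis of particles and time-reversed holes, the BdG operator is $H=H_0+V$ with
\begin{equation}
H_0=\begin{pmatrix}K+Z&0\\0&-K+Z\end{pmatrix},\quad
V=\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix}.
\end{equation}
Here $\Delta_\br=\sum_\bp\Delta_\bp e^{i\bp\cdot\br}$ is an arbitrary complex function of the site. The energy per site, measured from the normal state, is
\begin{equation}
\cE[\Delta]=\overline{|\Delta_\br|^2}/g-\tfrac14\Tr\big(|H|-|H_0|\big).
\label{energy}
\end{equation}
The bar denotes the site average, and $\Tr$ includes a factor $L^{-2}$. A \emph{ground state} is a global minimizer of Eq.~(\ref{energy}). The zero-field gap $\Delta_0$ solves
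\begin{equation}
\frac4g=\int_\bk\tr\,(K^2+\Delta_0^2)^{-1/2},
\label{gap}
\end{equation}
where $\int_\bk$ is the Brillouin-zone average and $\tr$ is the spin trace.

In the two limits below, the zero-field Fermi surface consists of disjoint circular pockets with a common Fermi speed $v_0$. On each pocket the Zeeman energy is $-h\,\bb\cdot\hv$, where $\hv$ is the direction of the velocity and $\bb$ is a constant unit vector. Thus the field translates the pocket rigidly by $h\bb/v_0$. The data follow by expanding $K$ about its band crossings.

\emph{(A) Strong SO coupling.} Let $\alpha/t\to\infty$ at fixed $\mu/t\ne0,\pm4$. There is one pocket around each of the four points with $c_x=\cos k_x=\pm1$ and $c_y=\cos k_y=\pm1$. Here $v_0=2\alpha$ and
\begin{equation}
\bb=(c_x\sin\varphi,\,-c_y\cos\varphi).
\end{equation}
The radius and the density of states of a pocket are proportional to $|\mu+2t(c_x+c_y)|$.

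\emph{(B) Low density.} Let $\alpha/t\to0$ with $\mu=-4t+\nu\alpha^2/t$, at fixed $\nu>-1$, $\nu\neq0$. There are two concentric pockets, and $v_0=2\alpha\sqrt{1+\nu}$. Their radii and densities of states are proportional to $|1\pm\sqrt{1+\nu}|$, and $\bb=\pm(-\sin\varphi,\cos\varphi)$.

We collect pockets with the same $\bb$ into classes $j=1,\dots,J$, so that $J=2$ or $4$. Let $N$ be the total density of states at the Fermi level, and $w_j$ the limiting fraction carried by class $j$.

\section{Phase diagram}

Put $\bq_j=h\bb_j$. Class $j$ pairs without mismatch at momentum $\bQ_j=2\bq_j/v_0$, which we round to the nearest momentum allowed on the lattice. Define amplitudes $\Delta_j$ by
\begin{equation}
w_j\ln\frac{\Delta_j}{\Delta_0}+\sum_{l\ne j}w_l\ln\frac{|\bq_j-\bq_l|}{\Delta_0}=0 .
\label{amp}
\end{equation}
In this gap equation for wave $j$, the Cooper logarithm of its own class is cut off by $\Delta_j$, and those of the other classes by their mismatch. We write $\Delta_*=\max_j\Delta_j$, $\eta=h/\Delta_0$, $\Lambda=\ln\eta$, and
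\begin{equation}
\cE_*=-\frac N4\sum_jw_j\Delta_j^2,\qquad
\zeta=\Big(\frac{\Delta_*}{h}+\frac1{\eta^2}\Big)\Lambda^4 .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{There are constants $C$ and $\eta_0$, depending only on lower bounds for the $w_j$ and the $|\bb_j-\bb_l|$, with the following property. Fix $\eta\ge\eta_0$. Take $\alpha/t$ sufficiently large in case (A), or sufficiently small in case (B). Then take $g$ sufficiently small, and then $L$ sufficiently large. Every ground state satisfies}
\begin{equation}
|\cE[\Delta]-\cE_*|\le C\zeta N\Delta_*^2 .
\label{thm1}
\end{equation}
\emph{Moreover, it has phases $\theta_j(\br)$ such that}
\begin{equation}
\overline{\Big|\Delta_{\br+\mathbf a}-\sum_j\Delta_je^{i\theta_j(\br)+i\bQ_j\cdot(\br+\mathbf a)}\Big|^2}\le C\zeta\Delta_*^2
\label{thm2}
\end{equation}
\emph{for every lattice vector with $|\mathbf a|\le v_0/\Delta_*$.}
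\medskip

The proof is given in Sec.~\ref{proof}. We call wave $j$ \emph{resolved} if $\Delta_j^2/(\zeta\Delta_*^2)\to\infty$ as $\eta\to\infty$. Since $\Delta_j$ is of order $\Delta_0\eta^{1-1/w_j}$, this happens when
\begin{equation}
\frac1{w_j}-\frac1{w_*}<\min\Big(1,\frac1{2w_*}\Big),\qquad w_*=\max_lw_l .
\label{resolved}
\end{equation}

For $\varphi=0$ there are two classes, with opposite momenta and weights $w_\pm=(1\pm\delta N)/2$, $\delta N\ge0$. Equation (\ref{amp}) gives
\begin{equation}
\Delta_\pm=\Delta_0\Big(\frac{\Delta_0}{2h}\Big)^{w_\mp/w_\pm}.
\label{two}
\end{equation}
As $\delta N\to0$, both amplitudes tend to $\Delta_0^2/2h$. This is consistent with the high-field transition temperature $T_c(h)/T_c(0)=\Delta_0/2h$ of Refs.~\cite{BG,DF}.

Both waves are resolved if $w_-/w_+>2/3$, that is, if $\delta N<1/5$. In case (A), $\delta N=|\mu|/(4t+|\mu|)$ for $|\mu|<4t$, and $\delta N=2t/|\mu|$ for $|\mu|>4t$. In case (B), $\delta N$ is the smaller of $(1+\nu)^{\pm1/2}$. The high-field ground state is therefore an LO state for
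\begin{align}
\text{(A)}&\quad 0<|\mu|<t\quad\text{or}\quad|\mu|>10t,\label{winA}\\
\text{(B)}&\quad \nu>24\quad\text{or}\quad-1<\nu<-24/25 .\label{winB}
\end{align}
So the shrinking of the LO region seen in Ref.~\cite{Xu} does not end in its disappearance. At weak attraction, the phase is present near half filling for arbitrarily large $\alpha/t$. For $\delta N\ge1/5$ the theorem still gives the energy and the dominant wave. The second wave then lies below our error, so we do not locate the FF--LO boundary.

For $\sin2\varphi\neq0$ in case (A), the four momenta $\bQ_j$ are the corners of a rectangle. If $|\mu|>4t$, the weights are $(1+x)/4$, $1/4$, $1/4$ and $(1-x)/4$, with $x=4t/|\mu|$. By Eq.~(\ref{resolved}), at least three waves are resolved for $|\mu|>12t$, and all four for $|\mu|\ge33t$.

\section{Real space signatures}

Equation (\ref{thm2}) describes the ground state on a typical patch of radius $v_0/\Delta_*$. Such a patch is of order $h/\Delta_*\gg1$ modulation periods wide. On it, $\Delta_\br$ agrees with a superposition having fixed phases, up to a root-mean-square error $C\sqrt\zeta\,\Delta_*$.

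For two classes the modulus of this superposition is $|\Delta_++\Delta_-e^{i\vartheta}|$, where $\vartheta$ advances by $2\pi$ over a distance $\pi v_0/2h$. Its standard deviation is at least $c\Delta_-$ for a constant $c>0$. Reference \cite{Xu} identifies the LO phase by a nonzero standard deviation $\sigma_1$ of $|\Delta_\br|$. Averaging Eq.~(\ref{thm2}) over $\mathbf a$ gives
\begin{equation}
\sigma_1\ge c\Delta_--C\sqrt\zeta\,\Delta_+ ,
\end{equation}
which is positive at large $\eta$ throughout the windows (\ref{winA}) and (\ref{winB}). This excludes FF states and all other states of constant modulus.

The stripes have no nodal lines, in the following sense. By Chebyshev's inequality, $|\Delta_\br|\ge(\Delta_+-\Delta_-)/2$ except on a fraction $C\zeta\Delta_+^2/(\Delta_+-\Delta_-)^2$ of the sites. The depth of the modulation is set by
\begin{equation}
\Delta_-/\Delta_+=(2\eta)^{-4\delta N/(1-\delta N^2)} .
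\label{ratio}
\end{equation}
The constants in the theorem stay bounded as $\delta N\to0$. Any ratio between $0$ and $1$ can therefore be reached by taking $\delta N\propto1/\Lambda$.

When three or four waves are resolved, their momenta are not collinear. The ground state is then locally a two-dimensional crystal of pairs.

\section{Pairing mechanism}
\label{proof}

Each wave opens a gap on its own class of pockets. On the other classes it mostly connects two filled or two empty levels, and these transitions are blocked by the Pauli principle. We now turn this picture into a proof.

Throughout, $\eta$ is large and fixed, and $c,C>0$ depend only on the quantities named in the theorem. The symbol $o(\cdot)$ refers to the successive limits $L\to\infty$, $g\to0$, and (A) or (B). Each $\Delta_j/\Delta_0$ stays fixed in these limits, so $o(\cdot)$ terms can be absorbed into the explicit errors. Once the plane-wave sums below are cut off by a nonzero energy, they are Riemann sums that converge uniformly in $\bp$ as $L\to\infty$.

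\subsection{Fermi surface integrals}

Surround the pockets by thin disjoint collars, independent of $g$. In each collar, the band that crosses the Fermi level has nonzero velocity and is separated from the other band. By a state in a collar we mean a state of this band.

Measure pair momenta by $\bq=v_0\bp/2$, and let $\bq=O(\Delta_0)$. Consider a particle at $\bk+\bp/2$ and a hole at $\bk-\bp/2$ in a collar of class $l$, and let $\xi$ be the zero-field band energy at $\bk$. For $\xi=O(\Delta_0)$ their energies are
\begin{equation}
\delta\pm\xi+o(\Delta_0),\qquad \delta=(\bq-\bq_l)\cdot\hv .
\label{lin}
\end{equation}
Their spinors have overlap of modulus $1-O(\Delta_0^2)$, and overlap $O(\Delta_0)$ with the other band. The measure $\int_\bk$ becomes $Nw_l\langle\int d\xi\rangle$, where $\langle\cdot\rangle$ is the uniform average over $\hv$.

We use this replacement for differences between $1/g$, written as in Eq.~(\ref{gap}), and a pairing term. Outside the collars, the integrand of such a difference is bounded and tends to zero almost everywhere. Inside them it is $O(\Delta_0/(\xi^2+\Delta_0^2))$. Dominated convergence in $\xi/\Delta_0$ justifies the replacement, uniformly for bounded $\bq/\Delta_0$.

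We also need three angular averages. For $|\mathbf x|\ge ch$ and $\min_j\Delta_j\le d\le C\Delta_*$,
\begin{gather}
\langle\ln|2\mathbf x\cdot\hv|\rangle=\ln|\mathbf x|,\qquad
\Big\langle\frac1{|\mathbf x\cdot\hv|+d}\Big\rangle\le\frac{C\Lambda}h,\notag\\
\langle\ln(1+d/|\mathbf x\cdot\hv|)\rangle\le C\Lambda d/h .
\label{ang}
\end{gather}
The first holds for every $\mathbf x\neq0$.

\subsection{A pointwise bound}

Let $\Delta$ be a ground state, $P_-$ the projector on the negative spectrum of $H$, and $S=1-2P_-$. We have $\Tr H[\Delta']S\le\Tr|H[\Delta']|$, with equality at $\Delta'=\Delta$. Hence $\Delta$ also minimizes the quadratic function obtained from Eq.~(\ref{energy}) by replacing $|H|$ with $HS$ at fixed $S$. This gives
\begin{equation}
4\Delta_\br/g=\tr S_{12}(\br,\br),
\label{EL}
\end{equation}
where $12$ labels the particle-hole block. In particular $M=\max_\br|\Delta_\br|\le g/2$. We claim that
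\begin{equation}
M\le C\Delta_0 .
\label{sup}
\end{equation}

Suppose $M\ge\Delta_0$. We use
\begin{equation}
\operatorname{sgn}x=\frac2\pi\Big[\int_M^\infty\!\frac{x\,d\omega}{x^2+\omega^2}+\frac{Mx}{x^2+M^2}\Big]+\varrho(x),
\label{sgn}
\end{equation}
with $\operatorname{sgn}0=1$. Setting $\tan\theta=M/|x|$ shows that $|\varrho|=\frac2\pi(\theta-\sin\theta\cos\theta)\le M^2/(x^2+M^2)$.

Let $G=(H-i\omega)^{-1}$, $G_0=(H_0-i\omega)^{-1}$, and
\[
I(\omega)=\int_\bk\tr[(K+Z)^2+\omega^2]^{-1}.
\]
By time reversal, $I=\sum_\sigma\|G_0|\br\sigma\rangle\|^2$ for both particles and holes. The expansion $G=G_0-G_0VG_0+G_0VGVG_0$ then gives
\[
|\tr G_{12}(\br,\br)|\le(M+M^2/|\omega|)\,I(\omega).
\]
At $\omega=M$ we have $\|Gu\|\le2\|G_0u\|$ for every vector $u$. So $\varrho(H)$ contributes at most $4M^2I(M)$ to Eq.~(\ref{EL}). Evaluating Eq.~(\ref{EL}) at a site where $|\Delta_\br|=M$, we obtain
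\begin{equation}
\frac4g\le\frac2\pi\int_M^\infty\! I\,d\omega+C\Big[M\!\int_M^\infty\! I\,\frac{d\omega}\omega+MI(M)\Big].
\end{equation}
Near the Fermi level the density of states is smooth in the energy and in $h$. Since $M\to0$, the bracket is at most $CN$. By $\frac2\pi\arctan y\le y/\sqrt{1+y^2}$, the first term is at most $\int_\bk\tr[(K+Z)^2+M^2]^{-1/2}$. By Eq.~(\ref{gap}), this equals $4/g-(2N+o(N))\ln(M/\Delta_0)+o(N)$. Hence $\ln(M/\Delta_0)\le C$.

\subsection{An identity for the energy}

Let $|n\rangle$ be the plane-wave eigenstates of $H_0$, with energies $\epsilon_n$. Set $E_n=(\epsilon_n^2+\Delta_j^2)^{1/2}$ in the collars of class $j$, and $E_n=|\epsilon_n|$ for all other states.

Fix a constant $R$ with $w_j\ln R\ge4$ for all $j$, and put $s=R\Delta_*$. \emph{Disc $j$} is the set $|\bq-\bq_j|\le R\Delta_j$. Let $V_j$ be the part of $V$ with momenta in this disc, and define
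\begin{align}
D_j(\br)&=\sum_{\bp\in\text{disc }j}\Delta_\bp e^{i(\bp-\bQ_j)\cdot\br},\notag\\
\cG&=\sum_{\bp\notin\text{discs}}|\Delta_\bp|^2+\sum_j\sum_{\bp\in\text{disc }j}|\Delta_\bp|^2\frac{|\bq-\bq_j|^2}{\Delta_j^2},\notag\\
\cD&=\cG+\sum_j\overline{(|D_j|-\Delta_j)^2}.
\end{align}
Our aim is to show that $\cD\le C\zeta\Delta_*^2$. We write $\rho^2=\overline{|\Delta_\br|^2}$, and note that $\rho\le C(\Delta_*+\sqrt\cD)$.

For a particle or hole $n$ in a collar of class $l\ne j$, put $\bar\delta=(\bq_j-\bq_l)\cdot\hv$. Call $n$ \emph{$j$-blocked} if $\epsilon_n$ has the sign of $\bar\delta$ and $|\epsilon_n|<|\bar\delta|-3s$. Let $|v_{nj}\rangle$ be the part of $V_j|n\rangle$ in the same band as $n$. By Eq.~(\ref{lin}), its components have energies within $3s$ of $2\bar\delta-\epsilon_n$. These energies exceed $|\bar\delta|$ in modulus, so the components are not themselves $j$-blocked. Therefore
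\[
V^b=\sum_{n\ j\text{-blocked}}\big(|v_{nj}\rangle\langle n|+\text{H.c.}\big),
\]
summed also over $j$, consists of matrix elements of $V$, each taken once.

Define
\begin{align}
T_{mn}&=\frac{2(H-V^b)_{mn}}{E_m+E_n},\notag\\
\cR&=\frac1{4L^2}\sum_{mn}(E_m+E_n)|S_{mn}-T_{mn}|^2\notag\\
&=\frac1{2L^2}\sum_nE_n\|(S-T)|n\rangle\|^2 .
\end{align}
Expand the square in $\cR$, and use $\sum_m|S_{mn}|^2=1$ and $HS=|H|$. The result is the exact identity
\begin{align}
\cE={}&-\frac1{L^2}\sum_n\frac{(E_n-|\epsilon_n|)^2}{8E_n}+\sum_\bp\kappa(\bp)|\Delta_\bp|^2\notag\\
&+\tfrac14\cR-\tfrac14\Tr V^bS ,
\label{id}
\end{align}
with
\begin{equation}
\kappa(\bp)=\frac1g-\frac12\int_\bk{\sum}'\frac{|o_{mn}|^2}{E_m+E_n}.
\end{equation}
The primed sum runs over the bands of a particle $m$ at $\bk+\bp/2$ and a hole $n$ at $\bk-\bp/2$, omitting the pairs in $V^b$. The factor $o_{mn}$ is their spinor overlap. Completing the square in this way is related to the quadratic lower bounds of Refs.~\cite{FHSS,FLLS}.

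Because $\int d\epsilon\,(E-|\epsilon|)^2/2E=\Delta_j^2/2$, the first term of Eq.~(\ref{id}) is $\cE_*+o(N\Delta_0^2)$. We estimate the remaining terms in turn.

\subsection{The cost of a pair momentum}

We show that
\begin{equation}
\sum_\bp\kappa(\bp)|\Delta_\bp|^2\ge cN\cG-CN\rho^2\Lambda\Delta_*/h .
\label{kappa}
\end{equation}
Write $E_l(\xi)=(\xi^2+\Delta_l^2)^{1/2}$, including the case $l=0$. For bounded $\bq/\Delta_0$ we have $2\kappa/N=\sum_lw_l\langle\kappa_l\rangle+o(1)$, where
\begin{equation}
\kappa_l=\int d\xi\Big[\frac1{2E_0(\xi)}-\frac{\chi}{E_l(\xi+\delta)+E_l(\xi-\delta)}\Big].
\label{kl}
\end{equation}
Here $\chi=0$ for omitted pairs and $\chi=1$ otherwise.

Suppose first that nothing is omitted. The second denominator is at least $2E_l(\xi)$ by convexity. It exceeds this value by $c\min(\delta^2,\Delta_l^2)/\Delta_l$ for $|\xi|\le\Delta_l$, and it is also at least $2|\delta|$. Using the last fact where $E_l(\xi)<|\delta|$, we find
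\begin{align}
\kappa_l&\ge\ln(\Delta_l/\Delta_0)+c\min(\delta^2/\Delta_l^2,1),\label{k1}\\
\kappa_l&\ge\ln(|\delta|/\Delta_0)-1 .\label{k2}
\end{align}

Next let $\bq$ lie in disc $j\neq l$. Then $|\delta-\bar\delta|\le s$, so all pairs with $4s<|\xi|<|\delta|$ are omitted. The denominator is at least $2\max(|\xi|,|\delta|)$, and therefore
\begin{equation}
\kappa_l\ge\ln(2|\delta|/\Delta_0)-\min(1,4s/|\delta|).
\label{k3}
\end{equation}

For $\bq$ in disc $j$, apply Eq.~(\ref{k1}) to class $j$ and Eq.~(\ref{k3}) to the others. After averaging with Eq.~(\ref{ang}), the logarithms cancel by Eq.~(\ref{amp}), up to $C\Delta_*/h$. This leaves
\[
2\kappa/N\ge c|\bq-\bq_j|^2/\Delta_j^2-C\Lambda\Delta_*/h .
\]

Outside the discs, Eq.~(\ref{k2}) gives $2\kappa/N\ge\Phi-1-\ln2-o(1)$, where $\Phi=\sum_lw_l\ln(|\bq-\bq_l|/\Delta_0)$. The function $\Phi$ is harmonic there and grows at infinity. On the rim of disc $j$ it equals $w_j\ln R+O(\Delta_*/h)\ge3$. By the minimum principle, $\kappa\ge N/2$ outside the discs.

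It remains to control large momenta. We claim that $\kappa\to\infty$ if $|\bq|/\Delta_0\to\infty$ as $g\to0$. Pass to a subsequence on which $\bp$ and its direction converge. There is then an arc of the Fermi surface along which the hole energies at $\bk-\bp$ are much larger in modulus than $\Delta_0$:
\begin{itemize}
\item If $\bp\to0$, take an arc on which $\hv$ is not perpendicular to the limiting direction.
\item Otherwise, take an arc of the longest pocket whose translate misses the Fermi surface. Such an arc exists because the longest pocket is unique, so no nonzero translation carries it into the Fermi surface. This step uses $\mu\neq0$ in case (A).
\end{itemize}
The inequality $(E_m+E_n)^{-1}\le\frac14(E_m^{-1}+E_n^{-1})$ gives $\kappa\ge-CN\Lambda$. Now consider the particles along the arc with $|\epsilon_m|<A\Delta_0$. The inequality charges them an amount that grows like $\ln A$, whereas their true terms sum to $o(1)$. Since $A$ is arbitrary, the claim follows.

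The subsequent limit (A) or (B) is also uniform at large $\bq$. Indeed, $|\delta|\ge|\bq|/2-2h$ on a fixed fraction of each pocket, where Eq.~(\ref{k2}) applies, and Eq.~(\ref{k1}) bounds the rest from below. This proves Eq.~(\ref{kappa}).

\subsection{Rigidity of the amplitudes}

The remainder $\cR$ forces $T$ to be nearly unitary, and this fixes $|D_j|$. We show that
\begin{equation}
\cD\le CX,\qquad X=\cR/N+\cG+\rho^2\Delta_*/h .
\label{rigid}
\end{equation}
For a particle $n$ in a collar of class $j$ with $|\epsilon_n|\le\Delta_j$, write
\[
T|n\rangle=E_n^{-1}(\epsilon_n+V_j)|n\rangle+|e_n\rangle .
\]
There are three contributions to $\Delta_j^2\|e_n\|^2$.
\begin{itemize}
\item Disc $j$ gives at most $C\cG+o(\rho^2)$. Here $|E_m-E_n|\le2|\bq-\bq_j|+o(\Delta_0)$ within the band, and interband overlaps are $o(1)$.
\item Momenta outside the discs give at most $4\cG$.
\item For another disc $l$, we have $E_m+E_n\ge\max(\Delta_j,\,2|(\bq_l-\bq_j)\cdot\hv|-4s)$. After the average over $\hv$, it gives at most $C\rho^2\Delta_*/h$.
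\end{itemize}

Form the normalized wave packets $u_\br=\sum_na_ne^{-i\bk_n\cdot\br}|n\rangle$ from these states. We choose $a_n\propto1-|\epsilon_n|/\Delta_j$ and spinors that are smooth on each collar. Then $a_n^2\le C/(N\Delta_jL^2)$. The momenta $\bk_n$ are distinct, so $\overline{\|Ou_\br\|^2}=\sum_na_n^2\|O|n\rangle\|^2$ for any operator $O$. Let $\hat E|n\rangle=E_n|n\rangle$ and $f_\br=\hat E^{-1}u_\br$. The bounds above and the definition of $\cR$ give
\begin{equation}
\overline{\|Su_\br-H_0f_\br-V_jf_\br\|^2}\le CX/\Delta_j^2 .
\label{packet}
\end{equation}

The vectors $H_0f_\br$ and $V_jf_\br$ are orthogonal, since one is a particle and the other a hole. Put $B_\br=\|V_jf_\br\|$ and $B=\Delta_j\|f_\br\|$. The number $B$ is independent of $\br$ and lies in $[2^{-1/2},1]$, and $\|H_0f_\br\|^2=1-B^2$. Hence
\[
\big|\,\|H_0f_\br+V_jf_\br\|-1\big|\ge|B_\br-B|/3 .
\]
Since $\|Su_\br\|=1$, Eq.~(\ref{packet}) yields $\overline{(B_\br-B)^2}\le CX/\Delta_j^2$.

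Finally, $B_\br^2=\sum_{\br'}|D_j(\br')|^2|f_\br(\br')|^2$. The triangle inequality and Parseval's identity give
\begin{align}
&\overline{\big(B_\br-|D_j(\br)|\,\|f_0\|\big)^2}\notag\\
&\quad\le\sum_{\bp\in\text{disc }j}|\Delta_\bp|^2\,\big\|(e^{i(\bp-\bQ_j)\cdot\br'}-1)f_0\big\|^2 .
\end{align}
The Fourier transform of $f_0$ is Lipschitz on the scale $\Delta_j/v_0$. So the last norm is at most $C\|f_0\|\,|\bq-\bq_j|/\Delta_j$, and the right side is at most $C\cG/\Delta_j^2$. Combining the two estimates gives $\overline{(|D_j|-\Delta_j)^2}\le CX$, which proves Eq.~(\ref{rigid}).

\subsection{Pauli blocking}

Let $n$ be $j$-blocked with $\bar\delta>0$, and write $v=v_{nj}$. For $\bar\delta<0$, use $1-P_-$ in place of $P_-$. Since $\langle v|n\rangle=0$,
\[
|\langle v|S|n\rangle|\le2\|P_-v\|\,\|P_-|n\rangle\| .
\]
For any $\epsilon>0$ and any vector $u$ we have $\|P_-u\|\le\|(H-\epsilon)u\|/\epsilon$, a simple case of the Davis-Kahan bound \cite{DK}. As $\|V|n\rangle\|=\rho$, this gives $\|P_-|n\rangle\|\le\min(1,\rho/\epsilon_n)$.

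For $v$ we take $\epsilon=2\bar\delta-\epsilon_n\ge\bar\delta$. Then $\|(H_0-\epsilon)v\|\le3s\rho$. Also, $v$ differs from $V_j|n\rangle$ by $o(\rho)$, and Eq.~(\ref{sup}) gives
\[
\|VV_j|n\rangle\|=\big(\overline{|\Delta D_j|^2}\big)^{1/2}\le\Delta_j\rho+C\Delta_0\sqrt\cD .
\]
Thus $\|P_-v\|\le C(\Delta_*\rho+\Delta_0\sqrt\cD)/\bar\delta$.

Now sum over the blocked states, which all have $|\bar\delta|>3s$. The angular average of $1/|\bar\delta|$ is at most $C\Lambda/h$. The energy integral is
\[
\int_0^{2h}\min(1,\rho/\epsilon)\,d\epsilon\le C\Lambda(\Delta_*+\sqrt\cD).
\]
Therefore
\begin{equation}
|\Tr V^bS|\le\frac{CN\Lambda^2}h\big(\Delta_*^3+\Delta_0\Delta_*\sqrt\cD+\Delta_0\cD\big).
\label{blocked}
\end{equation}

Insert Eqs.~(\ref{kappa}), (\ref{rigid}) and (\ref{blocked}) into Eq.~(\ref{id}). For large $\eta$, the error terms proportional to $\cD$ are absorbed by the positive term $cN\cD$. The mixed term is absorbed by Young's inequality, at the cost $CN\Delta_*^2\Lambda^4/\eta^2$. We obtain the lower bound
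\begin{equation}
\cE\ge\cE_*+cN\cD-C\zeta N\Delta_*^2 .
\label{lower}
\end{equation}

\subsection{A matching trial state}

Now take $\Delta_\br=\sum_j\Delta_je^{i\bQ_j\cdot\br}$. Let $V^r$ contain, for each $j$, the matrix elements of wave $j$ between states in the collars of class $j$. Put $H'=H_0+V^r$ and $V'=V-V^r$. In the collars, $H'$ is a sum of gapped $2\times2$ BCS blocks. Denote its eigenvalues by $\lambda_m$, and let $S'=\operatorname{sgn}H'$.

In the eigenbasis of $H'$, set $Y_{mn}=2V'_{mn}/(|\lambda_m|+|\lambda_n|)$ if $\lambda_m\lambda_n<0$, and $Y_{mn}=0$ otherwise. Then $Y$ anticommutes with $S'$, so
\[
\tilde S=(S'+Y)(1+Y^2)^{-1/2}
\]
satisfies $\tilde S^2=1$. We have $\Tr H'\tilde S\ge\Tr|H'|-\frac12\Tr|H'|Y^2$. Moreover, $\Tr V'S'=0$, and $\Tr|\tilde S-S'-Y|\le\frac12\Tr Y^2$. From $\Tr|H|\ge\Tr H\tilde S$ it follows that
\begin{align}
\Tr|H|\ge\Tr|H'|&+\frac1{L^2}\sum_{\lambda_m\lambda_n<0}\frac{|V'_{mn}|^2}{|\lambda_m|+|\lambda_n|}\notag\\
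&-\tfrac12\|V'\|\Tr Y^2 .
\label{trial}
\end{align}

Two different waves could connect the same pair of blocks only if some $\bQ_l$ were the midpoint of two other momenta. This is impossible for points on a circle, so the waves contribute separately. Together with its share of $\Delta_j^2/g$, wave $j$ contributes $\frac12Nw_l\Delta_j^2\langle\gamma_{jl}\rangle$ to $\cE$ on class $l$, up to $o(N\Delta_0^2)$. On its own class,
\begin{equation}
\gamma_{jj}=\int d\xi\Big[\frac1{2E_0}-\frac{E_j-|\xi|}{\Delta_j^2}\Big]=\ln\frac{\Delta_j}{\Delta_0}-\frac12 .
\end{equation}
For $l\ne j$, put $\delta=(\bq_j-\bq_l)\cdot\hv$, $\xi_\pm=\xi\pm\delta$ and $E_\pm=E_l(\xi_\pm)$. The BCS coherence factors give
\begin{equation}
\gamma_{jl}=\int d\xi\Big[\frac1{2E_0}-\frac{1+\xi_+\xi_-/E_+E_-}{2(E_++E_-)}\Big].
\end{equation}
The subtracted fraction is nonnegative. For $y=|\xi|-|\delta|>\Delta_l$ it is at least $(1-\Delta_l^2/y^2)/2|\xi|$. Hence
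\[
\gamma_{jl}\le\ln\frac{2(|\delta|+\Delta_l)}{\Delta_0}+\frac{\Delta_l}{|\delta|+\Delta_l},
\]
and Eq.~(\ref{ang}) gives $\langle\gamma_{jl}\rangle\le\ln(|\bq_j-\bq_l|/\Delta_0)+C\Lambda\Delta_*/h$.

For the last term of Eq.~(\ref{trial}), we have $\|V'\|\le C\Delta_*$. Since $\int d\xi\,(E_++E_-)^{-2}\le C/(|\delta|+\Delta_l)$, we also have $\Tr Y^2\le CN\Delta_*^2\Lambda/h$. In the sum over $j$ and $l$, the logarithms cancel by Eq.~(\ref{amp}), and we are left with
\begin{equation}
\min\cE\le\cE_*+CN\Lambda\Delta_*^3/h .
\label{upper}
\end{equation}

Equations (\ref{lower}) and (\ref{upper}) prove Eq.~(\ref{thm1}), and show that $\cD\le C\zeta\Delta_*^2$ for every ground state. For $|\mathbf a|\le v_0/\Delta_*$, Parseval's identity gives $\overline{|D_j(\br+\mathbf a)-D_j(\br)|^2}\le C\cG$. Choosing $\theta_j=\arg D_j$ yields Eq.~(\ref{thm2}) and completes the proof.

\section{Experimental observation}

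The bound on $\cD$ also determines the momentum distribution $|\Delta_\bp|^2$ of the condensed pairs. It has a peak of weight close to $\Delta_j^2$ at each resolved $\bQ_j$. The total weight away from the points $\bQ_j$ is at most $C\zeta\Delta_*^2$. This suggests two tests in an optical lattice. First, the ratio of the two peak weights should follow the square of the power law (\ref{ratio}), whose exponent depends only on the densities of states. Second, for $\alpha\gg|\mu|\gg t$, rotating the field should split each peak in two, with a pair-momentum rectangle of sides $2h|\sin\varphi|/\alpha$ and $2h|\cos\varphi|/\alpha$.

These are statements of zero-temperature mean-field theory without Hartree-Fock corrections. We expect that the temperature must lie below the smallest amplitude to be observed. The proof gives no numerical thresholds for $\eta$, $g$ or $\alpha/t$.

\section{Application to Rashba thin films}

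Case (B) is the usual continuum model of a clean Rashba film in a parallel field. Its parameter $\nu$ is the Fermi energy, measured from the band crossing, divided by the Rashba energy $\alpha^2/t$. The condition $\nu>24$ includes the values $\delta N=0.01$ and $0.05$ used in Refs.~\cite{Aoyama,MM}. For these values, the theorem shows that the zero-temperature stripe phase extends to arbitrarily large $h/\Delta_0$ in the weak-coupling limit, with the amplitudes of Eq.~(\ref{two}). It also shows that the one-dimensional modulation assumed in those works is correct at high field, to the accuracy of Eq.~(\ref{thm2}). Disorder, which suppresses the stripes \cite{DF}, is not included here.

\end{document}
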